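\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theorem-construction}[theorem]{Theorem - Construction}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\hL}{\widehat{\mathcal L}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{The regulator on polylogarithmic complexes by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

{\bf 1. The explicit regulator}. Let $X$ be a complex algebraic variety.
In [G] Goncharov wrote down a homomorphism from the polylogarithmic complex
of the field $\C(X)$ to the de Rham complex at the generic point of $X$. It
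begins with Zagier's single-valued polylogarithm $\hL_n$, and its
coefficients $\beta_{k,p}$ are sums of Bernoulli numbers. The proof in [G]
that it commutes with the differentials rests on a differential equation for
$\hL_n$ and a quadratic identity for the $\beta_{k,p}$. These are followed by
three term by term comparisons, one for the last square of the diagram and
two for the other squares.

In this paper all of that is replaced by the differentiation of one function.
Let $A=\sum Li_n(z)s^{n-1}$ and $B=\sum(-1)^n\overline{Li_n(z)}s^{n-1}$. We
join $B$ to $A$ by the path
$$
\Phi=\lambda A+(1-\lambda)B,\qquad
\lambda=\frac{|z|^{(1+t)s}-1}{|z|^{2s}-1},\qquad -1\le t\le 1 .
$$
Put $\omega(z)=d\,i\arg z+d(t\log|z|)$. This form is closed, so the
coefficients $\omega_n$ of the series
$d\Phi-s\Phi\,\omega(z)=\sum\omega_ns^{n-1}$ automatically satisfy
$$
d\omega_n=-\omega_{n-1}\wedge\omega(z).
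$$
Up to sign this is the differential $\{z\}_n\mapsto\{z\}_{n-1}\otimes z$ of
the polylogarithmic complex. Wedge products of these forms, integrated over
$t$, therefore give a homomorphism of complexes. It is exactly Goncharov's,
and the $\beta_{k,p}$ are the moments of $\lambda$. The same forms show that
the homomorphism is well defined, and they compute its residues.

{\bf 2. Comparison with earlier work}. The use of an auxiliary real parameter
is not new. On the last group $\Lambda^n\C(X)^*$ our construction is
essentially the Thom--Whitney description of Wang's forms, due to Burgos and
Wang [BW]. These forms agree with Goncharov's by [BFT], theorem 5.13.

The closest work is the Hodge-theoretic approach announced in s.~2.8 of [G].
Extending Levin's treatment of the Hodge--Tate case [L], Goncharov [G4]
described variations of real mixed Hodge structures by {\it twistor
connections} on $X\times\R$. This leads to a map from the cochain complex of
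the Hodge--Tate Lie coalgebra to the real Deligne complex, see [GR], s.~8.2.
We borrow from there the idea that a regulator should come from a flat
connection on the product of $X$ with a line. That route requires the
Tannakian formalism, the Hodge realization of the groups $\cB_n$, and the
construction of canonical generators of the Hodge Galois group. These
generators differ from Deligne's, which give $\hL_n$, and we know of no
derivation of the formula of [G] along these lines.

What we add is the elementary potential $\Phi$. It makes flatness a formality,
involves no Hodge theory, and yields the formula of [G] itself. Apart from the
definitions, we quote only the single-valuedness, continuity and inversion
formula of $\hL_n$, and resolution of singularities.

{\bf 3. Remarks on the residue formula}. We prove theorem 2.2 and
theorem-construction 2.5 of [G] in all weights and dimensions. Part (d) of
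that theorem, the residue formula, needs two comments.

First, two signs in its top degree case must be changed to agree with the rest
of [G], see s.~2.3. Second, the formula always holds in codimension one. It
holds on all of $X$ for curves, in weights $\le3$, and whenever the divisors
involved have normal crossings. But as an identity of distributions on an
arbitrary $X$ it is false, and no other choice of the regulator would satisfy
it (proposition \ref{counter}). We prove the exact global formula, in which
the exceptional divisors of a resolution supply the missing terms.

\section{The main result}

{\bf 1. Single-valued polylogarithms}. Put $\R(n):=(2\pi i)^n\R$ and
$$
\beta(x)=\sum_{k\ge0}\beta_kx^k:=\frac{2x}{e^{2x}-1},\qquad
\pi_n(a):=\frac{a-(-1)^n\,\overline a}{2},
$$
$$
\hL_n(z):=\pi_n\Bigl(\sum_{k=0}^{n-1}\beta_k\,Li_{n-k}(z)\log^k|z|\Bigr).
$$
By [Z], the function $\hL_n$ is single-valued on $\C-\{0,1\}$. For $n\ge2$ it
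is continuous on $\PP^1(\C)$, vanishes at $0$ and $\infty$, and satisfies
$\hL_n(1/z)=(-1)^{n-1}\hL_n(z)$.

Throughout, $u:=\log|z|$ and $v:=\log|1-z|$, so that $\hL_1=-v$. For $q\ge1$
consider the $1$-forms
$$
\hL_{p,q}:=\hL_p\,u^{q-1}du\quad(p\ge2),\qquad
\hL_{1,q}:=u^{q-1}(u\,dv-v\,du).
$$
Their pull-backs by a function $f$ are written $\hL_{p,q}(f)$. These are zero
by convention if $f$ is one of the constants $0,1,\infty$.

{\bf 2. The complexes and their residues ([G1], [G2])}. For a field $F$ and
$n\ge2$ the group $\cB_n(F)=\Z[\PP^1(F)]/\cR_n(F)$, with generators $\{f\}_n$,
is defined by induction. Let
$$
\delta\{f\}:=(1-f)\wedge f\quad(n=2),\qquad
\delta\{f\}:=\{f\}_{n-1}\otimes f\quad(n\ge3),
$$
with $\delta\{f\}:=0$ for $f=0,1,\infty$. The subgroup $\cR_n(F)$ is spanned
by $\{0\}$, $\{\infty\}$ and the differences $\alpha(0)-\alpha(1)$ for all
$\alpha(y)\in\Z[\PP^1(F(y))]$ with $\delta\alpha=0$. Extending $\delta$ by
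wedge product gives the weight $n$ complex $\Gamma(F;n)$, placed in degrees
$1,\dots,n$:
$$
\cB_n(F)\lra\cB_{n-1}(F)\otimes F^*\lra\cdots\lra
\cB_2(F)\otimes\Lambda^{n-2}F^*\lra\Lambda^nF^* .
$$

Let $F=\C(X)$, and let $Y$ belong to the set $X^{(1)}$ of prime divisors of a
regular variety $X$. Let $z$ be a local equation of $Y$, and denote
restriction to $Y$ by a bar. For $n\ge2$ the residue
$\partial_Y:\Gamma(\C(X);n)\to\Gamma(\C(Y);n-1)[-1]$ is determined by the
following rules, in which the $g_i$ are units along $Y$. It kills
$\{f\}_k\otimes g_1\wedge\dots\wedge g_m$ and $g_1\wedge\dots\wedge g_n$, and
\begin{align}
\partial_Y(\{f\}_k\otimes z\wedge g_2\wedge\dots\wedge g_m)
&=\{\bar f\}_k\otimes\bar g_2\wedge\dots\wedge\bar g_m,\notag\\
\partial_Y(z\wedge g_2\wedge\dots\wedge g_n)
&=-\,\bar g_2\wedge\dots\wedge\bar g_n .\label{lastres}
\end{align}

{\bf 3. Statement of the theorem}. Let ${\mathcal A}^j(\eta_X)$ be the space
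of real smooth $j$-forms, each defined on some nonempty Zariski open subset of
$X$. We write $d$ for the differential of such forms, $\cD$ for the
differential of distributions, and $[Y]$ for integration over $Y$.

Write an element $\xi$ of $\Gamma(\C(X);n)$ as a combination of generators
$\{f\}_k\otimes g_1\wedge\dots\wedge g_m$ or $g_1\wedge\dots\wedge g_n$. We
call a regular $X$ {\it adapted} to $\xi$ if each $f$ is a morphism
$X\to\PP^1$ and, outside one divisor with simple normal crossings, the $g_i$
are invertible and the nonconstant $f$ avoid $0,1,\infty$. A regular curve is
always adapted. By Hironaka's theorem [H], for any $X$ and $\xi$ there is a
proper birational morphism $\sigma:X'\to X$ with $X'$ adapted to $\xi$.

\begin{theorem}\label{main}
There are homomorphisms $r=r_n(m)$ from the degree $m$ term of
$\Gamma(\C(X);n)$ to ${\mathcal A}^{m-1}(\eta_X)\otimes\R(n-1)$ such that
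$d\circ r=r\circ\delta$ in degrees $m<n$, with the following properties.

(a) $r(\{f\}_n)=\hL_n(f)$ for $n\ge2$.

(b) $d\,r(g_1\wedge\dots\wedge g_n)
=-\pi_n(d\log g_1\wedge\dots\wedge d\log g_n)$.

(c) If $X$ is regular, the forms $r(\xi)$ and $d\,r(\xi)$ are locally
integrable on $X(\C)$, and so define distributions.

(d) If $X$ is regular and $n\ge2$, then outside a Zariski closed subset of
codimension $\ge2$
\begin{equation}\label{res}
\cD\,r(\xi)-d\,r(\xi)=2\pi i\sum_{Y\in X^{(1)}}r(\partial_Y\xi)\,[Y].
\end{equation}
This holds on all of $X$ if $X$ is adapted to $\xi$, or if $\xi$ has degree
$\le3$. In general, for any $\sigma$ as above, one has on all of $X$
\begin{equation}\label{resgen}
\cD\,r(\xi)-d\,r(\xi)=
2\pi i\sum_{Y\in X'^{(1)}}\sigma_*\bigl(r(\partial_Y\xi)\,[Y]\bigr).
\end{equation}
\end{theorem}

By (b), adding the component $d\log g_1\wedge\dots\wedge d\log g_n$ in degree
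$n$ turns $r$ into a map to the real Deligne complex of $\eta_X$. This is
theorem 2.6 of [G].

{\bf Remark}. Here are the two signs mentioned in s.~1.3. In part (d) of [G]
the term $\pi_n(\dots)$ is printed with a sign which contradicts (b); we follow
(b). The minus sign in (\ref{lastres}) is not written in [G]. It is forced by
the requirement $\partial_Y\delta=-\delta\partial_Y$ made there, as one sees
on $\{f\}_2\otimes z$.

{\bf 4. The numbers $\beta_{k,p}$ as moments}. For $k\ge0$, $p\ge1$
Goncharov's coefficients are
$$
\beta_{k,p}:=(-1)^p(p-1)!\sum_{0\le2j\le p-1}\frac{\beta_{k+p-2j}}{(2j+1)!}.
$$
Define polynomials $\lambda_k(t)$ by
$$
\lambda(t,x)=\sum_{k\ge0}\lambda_k(t)x^k:=\frac{e^{(1+t)x}-1}{e^{2x}-1}.
$$
Then $\lambda_0=(1+t)/2$. Since $\lambda(-1,x)=0$ and $\lambda(1,x)=1$, we
have $\lambda_k(\pm1)=0$ for $k\ge1$. With $c=1/(e^{2x}-1)=\beta(x)/2x$ the
partial derivatives of $\lambda$ are $\partial_t\lambda=x(\lambda+c)$ and
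$\partial_x\lambda=(1+t)(\lambda+c)-2(1+c)\lambda$. In other words
\begin{equation}\label{lam}
(\partial_t-x)\lambda=\tfrac12\beta(x),\qquad
(\partial_x+1-t)\lambda=\tfrac12\beta(x)\,\frac{1+t-2\lambda}{x}.
\end{equation}

\begin{lemma}\label{moments}
$\beta_{k,p}=\int_{-1}^1t^{p-1}\lambda_k(t)\,dt$.
\end{lemma}

{\bf Proof}. Call the integral $M_{k,p}$. The first equation in (\ref{lam})
says that $\lambda_k=\lambda_{k+1}'-\frac12\beta_{k+1}$. Integrating by parts
we get
$$
M_{k,p}=-(p-1)M_{k+1,p-1}-
\begin{cases}\beta_{k+1}/p,&p\text{ odd},\\0,&p\text{ even},\end{cases}
$$
where the first term is absent for $p=1$. The $\beta_{k,p}$ obey the same
recursion, the last term being the summand with $2j=p-1$. The lemma follows by
induction on $p$. \qed

{\bf 5. Construction of the homomorphism $r$}. Let $t$ be the coordinate on
$[-1,1]$. For $g\in\C(X)^*$, $f\in\PP^1(\C(X))$ and $n\ge2$ define $1$-forms on
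$\eta_X\times[-1,1]$:
\begin{align}
\omega(g)&:=d\,i\arg g+t\,d\log|g|+\log|g|\,dt,\label{om}\\
\omega_n(f)&:=\hL_n(f)\,dt-2\sum_{k=1}^{n-1}\lambda_k(t)\,\hL_{n-k,k}(f).
\label{omn}
\end{align}
The form $\omega(g)$ is closed, and $\omega(gh)=\omega(g)+\omega(h)$. It
restricts to $d\log g$ at $t=1$ and to $-\overline{d\log g}$ at $t=-1$. The
form $\omega_n(f)$ restricts to zero at both ends. Set
\begin{align*}
\rho(\{f\}_n\otimes g_1\wedge\dots\wedge g_m)
&:=\omega_n(f)\wedge\omega(g_1)\wedge\dots\wedge\omega(g_m),\\
\rho(g_1\wedge\dots\wedge g_m)&:=-\,\omega(g_1)\wedge\dots\wedge\omega(g_m).
\end{align*}
If the forms $a,b$ do not contain $dt$, put
$I(dt\wedge a+b):=\frac12\int_{-1}^1a\,dt$.

To write the result explicitly, let ${\rm Alt}_m$ be the signed sum over all
permutations of $g_1,\dots,g_m$, and put
\begin{align*}
S_p&:=\frac{1}{p!\,(m-p)!}\,{\rm Alt}_m\Bigl\{\bigwedge_{j=1}^pd\log|g_j|
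\wedge\bigwedge_{j=p+1}^md\,i\arg g_j\Bigr\},&&0\le p\le m,\\
T_p&:=\frac{1}{(p-1)!\,(m-p)!}\,{\rm Alt}_m\Bigl\{\log|g_1|
\bigwedge_{j=2}^pd\log|g_j|\wedge\bigwedge_{j=p+1}^md\,i\arg g_j\Bigr\},
&&1\le p\le m.
\end{align*}

\begin{theorem-construction}\label{constr}
The maps $r:=I\circ\rho$ are well defined and have all the properties listed
in theorem \ref{main}. They are given by Goncharov's formulas
\begin{align}
r(\{f\}_n\otimes g_1\wedge\dots\wedge g_m)
&=\hL_n(f)\sum_{p\ {\rm even}}\frac{S_p}{p+1}
+\sum_{k=1}^{n-1}\sum_{p=1}^m\beta_{k,p}\,\hL_{n-k,k}(f)\wedge T_p,
\label{formula}\\
r(g_1\wedge\dots\wedge g_m)&=-\sum_{p\ {\rm odd}}\frac{T_p}{p}.\label{top}
\end{align}
\end{theorem-construction}

\section{Regulators and residues: examples}

{\bf 1. Small weights}. One has $\lambda_1=(t^2-1)/4$ and
$\lambda_2=(t^3-t)/12$, so
$$
\omega_2=\hL_2\,dt+\frac{1-t^2}{2}\,\hL_{1,1},\qquad
\omega_3=\hL_3\,dt+\frac{1-t^2}{2}\,\hL_{2,1}+\frac{t-t^3}{6}\,\hL_{1,2}.
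$$
The two polynomials appearing here have mean values $1/3$ and $0$ on $[-1,1]$.
Hence for $n=2,3$
$$
r(\{f\}_n\otimes g)=\hL_n(f)\,d\,i\arg g-\tfrac13\log|g|\cdot\hL_{n-1,1}(f),
$$
in agreement with the examples in s.~2.4 of [G].

{\bf 2. A residue in codimension two}. The exceptional divisors cannot be
omitted from (\ref{resgen}).

\begin{proposition}\label{counter}
No system of homomorphisms of complexes with properties (a) and (c) satisfies
(\ref{res}) on all of $X$ for every regular $X$ and every $\xi$.
\end{proposition}

{\bf Proof}. Suppose that $r$ is such a system. On the affine plane take the
element of weight $4$ and degree $3$
$$
\xi=\{z_2/z_1\}_2\otimes(z_2-iz_1)\wedge z_1 .
$$
Its residue along $z_1=0$ vanishes, since $\{\infty\}_2=0$. So its only nonzero
residue is $\{i\}_2\otimes z_1$, along the line $Y=\{z_2=iz_1\}$. By
(\ref{res}),
$$
\cD\,r(\xi)=r(\delta\xi)+2\pi i\;r(\{i\}_2\otimes z_1)\,[Y].
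$$
Apply $\cD$ again, and use (\ref{res}) on $Y$ together with (a):
$$
\cD\,r(\delta\xi)=-2\pi i\;d\,r(\{i\}_2\otimes z_1)\,[Y]
-(2\pi i)^2\,\hL_2(i)\,[0].
$$
Since $\hL_2(i)=i(1-3^{-2}+5^{-2}-\cdots)\ne0$, there is a point mass at the
origin. But (\ref{res}) for $\delta\xi$ expresses $\cD\,r(\delta\xi)$ by
integrable forms on the plane and on curves, and these have no point masses.
\qed

\medskip
In (\ref{resgen}) this mass appears as an integral over the exceptional curve
of the blow-up of the origin. It is a value of the Chow dilogarithm of [G3].

\section{Proofs}

{\bf 1. The structure equation}. We work on $(\C-\{0,1\})\times[-1,1]$. Write
$\omega_n=\omega_n(z)$ for $n\ge2$, and put $\omega_1:=-\omega(1-z)$.

\begin{proposition}\label{key}
For $n\ge2$ one has $d\omega_n=-\omega_{n-1}\wedge\omega(z)$.
\end{proposition}

{\bf Proof}. The statement is local, so we may fix compatible branches of the
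$Li_n$. Let $s$ be a formal variable. Put $x:=su$, $\theta:=d\,i\arg z$,
$\varphi:=d\,i\arg(1-z)$, and
$$
A:=\sum_{n\ge1}Li_n(z)\,s^{n-1},\qquad
B:=\sum_{n\ge1}(-1)^n\,\overline{Li_n(z)}\,s^{n-1},\qquad
L:=\sum_{n\ge1}\hL_n(z)\,s^{n-1}.
$$
The definitions of $Li_n$ and $\hL_n$ read
$$
dA=(s\theta+dx)A-\varphi-dv,\qquad dB=(s\theta-dx)B-\varphi+dv,
$$
$$
L=\tfrac12\beta(x)A-\tfrac12\beta(-x)B .
$$
The function $\mu:=1-\lambda(t,x)$ equals $\lambda(-t,-x)$. So (\ref{lam})
gives
\begin{equation}\label{mu}
(\partial_t-x)\mu=-\tfrac12\beta(-x),\qquad
(\partial_x-1-t)\mu=-\tfrac12\beta(-x)\,\frac{1+t-2\lambda}{x}.
\end{equation}
Let $\Phi=\sum_{n\ge1}\Phi_ns^{n-1}:=\lambda A+\mu B$. Using
$s\,\omega(z)=s\theta+t\,dx+x\,dt$, and then (\ref{lam}) and (\ref{mu}), we get
\begin{align*}
d\Phi-s\Phi\,\omega(z)
&=\bigl(A(\partial_t-x)\lambda+B(\partial_t-x)\mu\bigr)\,dt\\
&\quad+\bigl(A(\partial_x+1-t)\lambda+B(\partial_x-1-t)\mu\bigr)\,dx
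-\varphi+(1-2\lambda)\,dv\\
&=L\,dt+(1+t-2\lambda)\Bigl(L\,\frac{du}{u}+dv\Bigr)-\varphi-t\,dv .
\end{align*}
Here $1+t-2\lambda=-2\sum_{k\ge1}\lambda_k(t)u^ks^k$ is divisible by $u$. The
coefficient of $s^0$ in the last line is $-v\,dt-\varphi-t\,dv=\omega_1$. For
$n\ge2$ the coefficient of $s^{n-1}$ is
$$
\hL_n\,dt-2\sum_{k=1}^{n-1}\lambda_k\,\hL_{n-k}\,u^{k-1}du
-2\lambda_{n-1}u^{n-1}dv=\omega_n .
$$
Thus $\omega_n=d\Phi_n-\Phi_{n-1}\,\omega(z)$ for all $n\ge1$, where
$\Phi_0=0$. Since $\omega(z)$ is a closed $1$-form,
$d\omega_n=-d\Phi_{n-1}\wedge\omega(z)=-\omega_{n-1}\wedge\omega(z)$. \qed

\medskip
{\bf 2. Specialization}. The next lemma will be used both for the relations
$\cR_n$ and for the residues.

\begin{lemma}\label{spec}
Let $n\ge2$, and let $f$ be a holomorphic map from a neighborhood of
$0\in\C^N$ to $\PP^1$. Assume that $f$ is constant, or avoids $0,1,\infty$
where $z_1\cdots z_N\ne0$. Then near the origin, uniformly in $t$:

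(i) The coefficient of $dt$ in $\omega_n(f)$ is bounded, and the coefficients
of $dz_j$ and $d\bar z_j$ are $O(|z_j|^{-1/2})$.

(ii) As $z_1\to0$, with $z_2,\dots,z_N$ fixed and nonzero, the form
$\omega_n(f)$ with its $dz_1$ and $d\bar z_1$ terms omitted tends to
$\omega_n(f|_{z_1=0})$.
\end{lemma}

{\bf Proof}. The form $\omega_n(f)$ is smooth unless $f$ is nonconstant and
$f(0)$ is $0$, $1$ or $\infty$. In these cases let $w$ be $z$, $1-z$ or $1/z$
respectively. We claim that each $\hL_{p,q}$ is a combination of $dw/w$ and
$d\bar w/\bar w$ with coefficients $O(|w|^{1/2})$. At $0$ the form $dv$ is
smooth, and the power series give $\hL_p=O(|z|\,|u|^{p-1})$ for $p\ge1$. At $1$
the form $du$ is smooth, $u=O(|w|)$, $v=\log|w|$, and $\hL_p$ is bounded for
$p\ge2$. The point $\infty$ reduces to $0$, since
$\hL_{p,q}(1/z)=\pm\hL_{p,q}(z)$.

Now $w(f)$ is a unit times $\prod z_j^{a_j}$ with $a_j\ge0$. So the
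coefficients of $dz_j$ and $d\bar z_j$ in $\omega_n(f)$ are
$$
O\bigl(|w(f)|^{1/2}(1+a_j/|z_j|)\bigr),
$$
while that of $dt$ is the continuous function $\hL_n(f)$. This gives (i). If
$a_1>0$ it also gives (ii), for then $w(f)\to0$ and $f|_{z_1=0}$ is constant.
If $a_1=0$, then $\omega_n(f)$ is smooth near $(0,z_2,\dots,z_N)$ and (ii) is
clear. \qed

\medskip
{\bf 3. Proof of theorems \ref{main} and \ref{constr}}.
i) {\it The map $\rho$ is well defined}. We show that
$\{f\}\mapsto\omega_n(f)$ kills $\cR_n(\C(X))$, by induction on $n$ and for all
$X$ at once. (This follows the pattern of the argument for $\hL_n$ in [G2].)
Clearly $\omega_n(0)=\omega_n(\infty)=0$, and $\omega_n(1)$ is closed.

Let $\delta\alpha(y)=0$, and view $\alpha$ as a combination of functions on
$X\times{\mathbb A}^1$. By proposition \ref{key} and, if $n>2$, the induction
hypothesis, $d\omega_n(\alpha)$ is the image of $\delta\alpha$ under a
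homomorphism. So it is zero. By (\ref{omn}), $\omega_n(\alpha)=h\,dt+\gamma$,
where $h$ does not depend on $t$, and $\gamma$ contains no $dt$ and vanishes at
$t=\pm1$. Closedness gives $\partial_t\gamma=dh$, whence $\gamma=(1+t)\,dh$.
Taking $t=1$ we get $dh=0$. Thus $\omega_n(\alpha)=h\,dt$ with $h$ constant.
Lemma \ref{spec}(ii), applied at general points of the divisors $y=0$ and
$y=1$, now gives $\omega_n(\alpha(0))=h\,dt=\omega_n(\alpha(1))$.

ii) {\it The explicit formulas}. Multiplying out (\ref{om}) we find
$$
\omega(g_1)\wedge\dots\wedge\omega(g_m)
=\sum_pt^pS_p+dt\wedge\sum_pt^{p-1}T_p .
$$
This gives (\ref{top}). The part containing $dt$ of the product of (\ref{omn})
with this form is
$$
dt\wedge\Bigl(\hL_n(f)\sum_pt^pS_p
+2\sum_{k,p}t^{p-1}\lambda_k(t)\,\hL_{n-k,k}(f)\wedge T_p\Bigr).
$$
So lemma \ref{moments} gives (\ref{formula}), and in particular (a). If $k\ge1$
and $k+p$ is odd then $\beta_{k,p}=0$, because $\beta_3=\beta_5=\dots=0$. Hence
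the forms (\ref{formula}) and (\ref{top}) take values in $\R(n+m-1)$ and
$\R(m-1)$, as required.

iii) {\it The differentials}. Proposition \ref{key} says that
$d\rho(\xi)=-\rho(\delta\xi)$, where $\delta=0$ on the last group. By Stokes'
formula on the interval, $dI+Id$ is half the difference of the restrictions to
the two ends. Therefore
\begin{equation}\label{stokes}
d\,r(\xi)=r(\delta\xi)
+\tfrac12\bigl(\rho(\xi)|_{t=1}-\rho(\xi)|_{t=-1}\bigr).
\end{equation}
The boundary term vanishes when $\rho(\xi)$ has a factor $\omega_k(f)$, that is
on every group but the last. For $\xi=g_1\wedge\dots\wedge g_n$ it equals
$-\pi_n(d\log g_1\wedge\dots\wedge d\log g_n)$. So $r$ is a homomorphism of
complexes and (b) holds.

iv) {\it Properties (c) and (d) when $X$ is adapted to $\xi$}. Both are local.
Choose algebraic local coordinates in which the normal crossing divisor lies in
$z_1\cdots z_N=0$. Each $g_i$ is then a unit times a monomial. By
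multilinearity we may assume that $\xi$ is one generator, in which each $g_i$
is a unit or a coordinate and no coordinate occurs twice. The coefficients of
$\omega(g)$ are bounded if $g$ is a unit, and are $O(|z_j|^{-1})$ if $g=z_j$.
By lemma \ref{spec}(i), those of $\rho(\xi)$ are $O(\prod|z_j|^{-3/2})$,
uniformly in $t$. This bound is integrable, so $r(\xi)$ is locally integrable.
The same applies to $r(\delta\xi)$, and then to $d\,r(\xi)$ by (\ref{stokes}).
This proves (c).

Let $\chi$ be a smooth function equal to $0$ on $(-\infty,1]$ and to $1$ on
$[2,\infty)$, and put $\chi_j:=\chi(|z_j|/\varepsilon)$. Differentiating the
smooth form $\chi_1\cdots\chi_N\,r(\xi)$ we obtain
$$
\cD\,r(\xi)-d\,r(\xi)=\lim_{\varepsilon\to0}\ \sum_j
\Bigl(\prod_{l\ne j}\chi_l\Bigr)\,d\chi_j\wedge r(\xi).
$$
By symmetry it suffices to show that the term $j=1$ tends to
$2\pi i\,r(\partial_Y\xi)[Y]$, where $Y=\{z_1=0\}$.

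Put $W:=\prod_{j>1}|z_j|^{-3/2}$. The form $d\chi_1$ is $O(1/\varepsilon)$ and
is supported on an annulus of area $O(\varepsilon^2)$. So any part of
$\rho(\xi)$ which is $O(|z_1|^{-1/2}\,|\log|z_1||\,W)$ contributes
$O(\varepsilon^{1/2}|\log\varepsilon|)$ and can be neglected. If $z_1$ is not
among the $g_i$, this applies to all of $\rho(\xi)$, and also
$\partial_Y\xi=0$.

Otherwise we may take $g_1=z_1$. Of the three terms of $\omega(z_1)$ in
(\ref{om}), the second is killed by $d\chi_1$ and the third can be neglected.
The first contributes $d\,i\arg z_1\wedge r(\xi')$ to $r(\xi)$. Here $\xi'$ is
$\xi$ with $g_1$ deleted, taken with a minus sign if $\xi$ lies in the last
group. Thus $\partial_Y\xi$ is the restriction of $\xi'$ to $Y$. In
$$
d\chi_1\wedge d\,i\arg z_1\wedge r(\xi')
$$
only the terms of $r(\xi')$ without $dz_1$ and $d\bar z_1$ survive. By lemma
\ref{spec} their sum is $O(W)$ uniformly in $z_1$, and tends pointwise to
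$r(\partial_Y\xi)$ as $z_1\to0$. The substitution $z_1=\varepsilon\zeta$ turns
$d\chi_1\wedge d\,i\arg z_1$ into a fixed compactly supported form with
integral $2\pi i$. Dominated convergence now gives the required limit, and
(\ref{res}) follows.

v) {\it Properties (c) and (d) in general}. Let $\psi$ be a test form on $X$.
Since $\sigma$ is proper and birational,
$\int_Xr(\xi)\wedge\psi=\int_{X'}r(\xi)\wedge\sigma^*\psi$, and the right side
converges absolutely by iv). The same is true for $d\,r(\xi)$. This proves (c).
Since $\cD$ commutes with $\sigma_*$, formula (\ref{res}) on $X'$ gives
(\ref{resgen}).

As $X$ is regular, $\sigma$ is an isomorphism over the complement of a closed
subset $Z$ of codimension $\ge2$. The divisors of $X'$ not mapped into $Z$ give
the right side of (\ref{res}). The other terms of (\ref{resgen}) are supported
on $Z$. If $\xi$ has degree $m\le3$, they are evaluated on test forms of degree
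$\dim_\R X-m>\dim_\R Z$. Such forms pull back to zero on a divisor mapped into
$Z$, so these terms vanish. Both theorems are proved. \qed

\medskip
{\bf Remark}. The first paragraph of v) does not use the regularity of $X$. So
(c) and (\ref{resgen}) hold for singular $X$ too, the test forms being local
restrictions of smooth forms from an ambient space.

\end{document}
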